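\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fm}{\mathfrak{m}}

\title[A short proof of Kerner's formula]{A short proof of Kerner's formula for the Milnor number of directionally Newton non-degenerate singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kerner expressed the Milnor number of a directionally Newton non-degenerate hypersurface singularity through several Newton diagrams, one for each singular point of the projectivized tangent cone. We prove his formula by counting the critical points of two linear perturbations. No resolution of singularities, topology of the Milnor fibre or computation of volumes is needed. Without the non-degeneracy assumption, the same argument gives an inequality.
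\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $f:(\C^n,0)\to(\C,0)$, $n\ge2$, be a holomorphic germ of order $p\ge2$ with an isolated critical point, and let $\mu(f)$ be its Milnor number.

\subsection{Motivation}
If $f$ is Newton non-degenerate, then $\mu(f)$ can be read from its Newton diagram \cite{Kouchnirenko76}. This covers few germs, because one coordinate system can be fitted to only a few special directions.

\begin{Example}\label{ex:cusps}
The curve $(x^2+y^3)(y^2+x^3)((x+y)^2+x^3)=0$ consists of three cusps with different tangents. In any coordinates one of these tangents is not an axis, so the germ is degenerate. However, each tangent separately can be made an axis.
\end{Example}

Kerner \cite[Theorem 5.1]{Kerner08} showed how to combine such coordinate systems. Suppose the projectivized tangent cone has $k$ singular points, and $f$ is directionally Newton non-degenerate with Newton non-degenerate directional approximations $g_1,\dots,g_k$ (see \S\ref{sec:def}). Then
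\begin{equation}\label{eq:kerner}
\mu(f)=\sum_{\alpha=1}^k\mu(g_\alpha)-(k-1)(p-1)^n .
\end{equation}

\subsection{Results}
We give an elementary proof of \eqref{eq:kerner} in all dimensions (Theorem \ref{thm:main}). Pull the partial derivatives of $f$ back to the blowup of the origin and divide them by the $(p-1)$-th power of the equation of the exceptional divisor. Let $e_a(f)$ be the multiplicity of their common zero at a point $a$ of that divisor. There are two steps.
\begin{itemize}
\item The perturbation $f+s\sum x_i^p$ shows that $\mu(f)-(p-1)^n=\sum_a e_a(f)$.
\item The perturbation $f+sg_\alpha$, together with the same one with the roles exchanged, shows that $f$ and $g_\alpha$ have the same $e_a$ at the $\alpha$-th singular point.
\end{itemize}

There are two proofs of \eqref{eq:kerner} for general $n$ in \cite{Kerner08}. One takes the degree of the monodromy zeta function, computed on an embedded resolution by A'Campo's theorem \cite{ACampo75}. The other is the closest to ours, and the idea of localizing on one blowup is taken from it. It quotes a formula of Melle-Hern\'andez \cite[Theorem 1]{Melle00}, which comes from studying the Milnor fibre on a partial resolution. It then applies Kouchnirenko's theorem to the strict transform and to the tangent cone, and matches the volumes. The related formulas of \cite{GLM97} and \cite{Oka21} also rest on decomposing the Milnor fibration. Here none of this is needed, because the single number $e_a$ can be compared for two germs without being computed. Kouchnirenko's theorem serves only to evaluate the terms $\mu(g_\alpha)$, as it does in Kerner's statement. We do not treat the zeta function.

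The techniques are classical. The first step is a case of Noether's formula for intersection multiplicities under a blowup, cf.\ \cite[Theorem 12.4]{Fulton}, and we prove it directly. Remark \ref{rem:melle} relates it to the formula of Melle-Hern\'andez. For curves, the additivity of $\mu-(p-1)^2$ over the tangents is well known, see \cite[\S6]{GLP07}. Testing non-degeneracy on the leading terms of an arc, as in the second step, is a standard device, cf.\ \cite{Bernstein75,Oka79,Mondal16}.

\subsection{Conventions and notations}\label{sec:conv}
For a germ $f=f_p+f_{p+1}+\cdots$ of order $p$, put
\[
S(f)=\{\partial_1f_p=\dots=\partial_nf_p=0\}\subset\PP^{n-1}.
\]
This is the singular locus of the projectivized tangent cone. The Newton diagram $\Gamma_f$ is the union of the compact faces of the Newton polyhedron. As in \cite[\S1.4]{Kerner08}, diagrams are convenient, that is, they meet every coordinate axis.

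A \emph{weight} is a vector $w\in\mathbb Z_{>0}^n$, and $f^w$ is the sum of the terms of $f$ of least $w$-degree. The $f^w$ are the truncations of $f$ to the faces of $\Gamma_f$. The germ is \emph{Newton non-degenerate} if no $f^w$ has a critical point in $(\C^*)^n$. By Euler's identity, such a point is the same as a singular point of $\{f^w=0\}$ in $(\C^*)^n$.

We use three textbook facts.
\begin{itemize}
\item \emph{Conservation of number} \cite[Ch.~5, \S2]{GH}. Suppose $n$ holomorphic functions of $n$ variables have an isolated common zero of multiplicity $r$, meaning that their ideal has colength $r$ there. Then after a small deformation they have exactly $r$ common zeros nearby, counted with multiplicity.
\item \emph{Local B\'ezout theorem} \cite[Corollary 12.4]{Fulton}, applied to the partial derivatives. If $f$ has order $p$ and $S(f)=\varnothing$, then $\mu(f)=(p-1)^n$.
\item \emph{Curve selection.} If $Z\not\subset W$ are germs of complex analytic sets at $0$, then some holomorphic arc through $0$ lies in $Z$ and is not contained in $W$.
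\end{itemize}

\section{Directionally Newton non-degenerate singularities}\label{sec:def}
We first restate in terms of weights the part of Kerner's hypotheses that will be used.

\begin{Definition}
Let $f$ have order $p$ and let $a\in\PP^{n-1}$. Local analytic coordinates are \emph{adapted} to $(f,a)$ if $a=[0:\dots:0:1]$ and $f$ contains the monomials $x_1^p,\dots,x_{n-1}^p$ and a power of $x_n$. In such coordinates, $f$ is \emph{non-degenerate in the direction $a$} if $f^w$ has no critical point in $(\C^*)^n$ whenever $w_n<\min(w_1,\dots,w_{n-1})$.
\end{Definition}

Being adapted is a condition on $a$ and $\Gamma_f$ only.

In \cite[Definition 4.6]{Kerner08} the set $S(f)$ is finite, and for each $a\in S(f)$ there are coordinates with $a=[0:\dots:0:1]$ and the following properties. Let $\Gamma=\Gamma_f$, and let $\Delta$ be the union of the $(n-1)$-dimensional faces of $\Gamma$ whose positive unit normal has last entry at least $1/\sqrt n$. Then $\Delta$ lies in the hyperplane $H=\{\sum m_i=p\}$, it meets $\{m_n=0\}$ in the simplex with vertices $x_1^p,\dots,x_{n-1}^p$, and $f$ is non-degenerate on the faces in $\overline{\Gamma\setminus\Delta}$. The \emph{directional approximation} at $a$ is any Newton non-degenerate germ with diagram $\Gamma$.

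\begin{Lemma}\label{lem:dict}
Such coordinates are adapted to $(f,a)$, and $f$ is non-degenerate in the direction $a$.
\end{Lemma}
\begin{proof}
The first claim is clear. Let $w_n<w_i$ for all $i<n$, and suppose that the face $\sigma$ on which $w$ is minimal does not lie in $\overline{\Gamma\setminus\Delta}$. Then every facet of the Newton polyhedron through $\sigma$ lies in $H$ or in a coordinate hyperplane. The vector $w$ is a non-negative combination of the inner normals of these facets. Since $w_i>w_n$, the facet $\{m_i=0\}$ occurs for every $i<n$, so $\sigma$ is the vertex on the last axis. Since $w_n>0$, the facet in $H$ occurs too. Hence $f$ contains $x_n^p$, contrary to $a\in S(f)$.
\end{proof}

\section{The Milnor number}
\subsection{The formula}
Kouchnirenko's theorem \cite[Th\'eor\`eme I]{Kouchnirenko76} states that a Newton non-degenerate germ with convenient diagram $\Gamma$ has finite Milnor number, equal to
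\[
\nu(\Gamma)=\sum_{j=0}^n(-1)^{n-j}j!\,\mathrm{Vol}_j .
\]
Here $\mathrm{Vol}_j$ is the total $j$-volume of the sections of the region under $\Gamma$ by the $j$-dimensional coordinate subspaces, and $\mathrm{Vol}_0=1$.

\begin{Theorem}\label{thm:main}
Let $f$ have order $p$ and an isolated critical point, and let $S(f)=\{a_1,\dots,a_k\}$. For each $\alpha$ choose coordinates adapted to $(f,a_\alpha)$. Let $\Gamma_\alpha$ be the diagram of $f$ in these coordinates, and let $g_\alpha$ be a Newton non-degenerate germ with the same diagram, so that $\mu(g_\alpha)=\nu(\Gamma_\alpha)$. Then
\[
\mu(f)\ \ge\ \sum_{\alpha=1}^k\mu(g_\alpha)-(k-1)(p-1)^n .
\]
Equality holds if, for every $\alpha$, the germ $f$ is non-degenerate in the direction $a_\alpha$ in the chosen coordinates.
\end{Theorem}

By Lemma \ref{lem:dict}, this contains \cite[Theorem 5.1]{Kerner08}. The proof is in \S\ref{sec:proofs}.

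\begin{Example}
In Example \ref{ex:cusps} we have $p=6$ and $k=3$. Each $\Gamma_\alpha$ has vertices $(6,0)$, $(2,4)$, $(0,7)$, so $\nu(\Gamma_\alpha)=38-13+1=26$. The weights with $w_2<w_1$ select the second edge or one of its ends, and there $f$ is non-degenerate. Thus $\mu=3\cdot26-2\cdot25=28$.
\end{Example}

\subsection{Proofs}\label{sec:proofs}
Let $\pi:X\to\C^n$ be the blowup of the origin, $E=\PP^{n-1}$ its exceptional divisor, and $t$ a local equation of $E$. For a germ $f$ of order at least $p$ and a point $a\in E$, define
\[
\cJ_f=\big(t^{1-p}\pi^*\partial_1f,\ \dots,\ t^{1-p}\pi^*\partial_nf\big),\qquad
e_a(f)=\dim_\C\cO_{X,a}/\cJ_f .
\]
Like the Jacobian ideal, these do not depend on the coordinates. The zeros of $\cJ_f$ off $E$ are the critical points of $f$ other than $0$, with the same multiplicities. If $f$ has order $p$, its zeros on $E$ are the points of $S(f)$.

\begin{Lemma}\label{lem:count}
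If $f$ has order $p$ and an isolated critical point, and $S(f)$ is finite, then
\[
\mu(f)=(p-1)^n+\sum_{a\in S(f)}e_a(f).
\]
\end{Lemma}
\begin{proof}
Take a closed ball $B$ about $0$ containing no other critical point of $f$. The only zeros of $\cJ_f$ in the compact set $\pi^{-1}(B)$ are the points of $S(f)$. Let $h=f+s\sum x_i^p$ with $s\ne0$ small. By conservation of number, $h$ has $\mu(f)$ critical points in $B$, and $\cJ_h$ has $\sum e_a(f)$ zeros in $\pi^{-1}(B)$.

The Fermat hypersurface is smooth, so only finitely many members of the pencil $f_p+s\sum x_i^p$ are singular. Thus $S(h)=\varnothing$. Consequently the origin accounts for $(p-1)^n$ critical points of $h$, and the remaining ones are exactly the zeros of $\cJ_h$.
\end{proof}

\begin{Lemma}\label{lem:compare}
Let $\Gamma_f=\Gamma_g$ in coordinates adapted to $(f,a)$, and let $e_a(f)$ and $e_a(g)$ be finite. If $f$ is non-degenerate in the direction $a$, then $e_a(f)\le e_a(g)$.
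\end{Lemma}
\begin{proof}
Use the chart $\pi(y)=(y_1y_n,\dots,y_{n-1}y_n,y_n)$ centred at $a$, and write $\pi^*f=y_n^pF$, $\pi^*g=y_n^pG$. As the coordinates are adapted, $F$ contains a pure power of each $y_i$. By the chain rule,
\begin{equation}\label{eq:chart}
\cJ_f=\big(\partial_{y_1}F,\ \dots,\ \partial_{y_{n-1}}F,\ pF+y_n\partial_{y_n}F\big).
\end{equation}
Put $D_i=y_i\partial_{y_i}$ for $i<n$ and $D_n=p+y_n\partial_{y_n}$. These operators multiply each monomial by a constant.

\emph{We claim that $e_a(f+sg)=e_a(f)$ for small $s$.} By conservation of number, it suffices to show that near $(y,s)=(0,0)$ all zeros of $\cJ_{f+sg}$ have $y=0$. If not, curve selection gives an arc $(y(\tau),s(\tau))$ through $(0,0)$ with $y(\tau)\not\equiv0$ and
\begin{equation}\label{eq:arc}
(D_iF)(y(\tau))+s(\tau)\,(D_iG)(y(\tau))=0,\qquad i=1,\dots,n.
\end{equation}
Let $I=\{i: y_i(\tau)\not\equiv0\}$. For $i\in I$ write $y_i(\tau)=c_i\tau^{v_i}+\cdots$ with $c_i\neq0$ and $v_i>0$. Some monomials of $F$ involve only the variables indexed by $I$; let $d$ be their least $v$-degree. For $i\notin I$ put $v_i=d+1$ and $c_i=1$. Then $F^v$ has $v$-degree $d$ and involves only the variables indexed by $I$. Moreover,
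\[
y_n^pF^v=\pi^*(f^w)\qquad\text{for}\quad w=(v_1+v_n,\dots,v_{n-1}+v_n,v_n),
\]
and likewise for $G$ and $g$. Since $\Gamma_f=\Gamma_g$, the least $v$-degree in $G$ is also $d$. As $s(0)=0$, the coefficient of $\tau^d$ in \eqref{eq:arc} is $(D_iF^v)(c)$, which therefore vanishes for all $i$. This says that $c\in(\C^*)^n$ is a critical point of $y_n^pF^v$. But $\pi$ is an automorphism of $(\C^*)^n$, so $f^w$ has a critical point there. Since $w_n<w_i$ for $i<n$, this contradicts the hypothesis, and the claim follows.

The rest is semicontinuity. Let $r=e_a(g)$ and let $\fm$ be the maximal ideal of $\cO=\cO_{X,a}$. The space $\cO/(\cJ_{g+\lambda f}+\fm^{r+1})$ is the cokernel of a finite matrix with entries polynomial in $\lambda$. Its dimension is at most $r$ for $\lambda=0$, hence for all but finitely many $\lambda$. For those $\lambda$, two consecutive ideals in the chain $\cJ_{g+\lambda f}+\fm^j$, $0\le j\le r+1$, coincide. By Nakayama's lemma $\fm^r\subset\cJ_{g+\lambda f}$, so $e_a(g+\lambda f)\le r$. Taking $\lambda=1/s$ with $s\neq0$ small gives $e_a(f)=e_a(f+sg)\le r$.
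\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\alpha$, work in the coordinates chosen for it, and write $a=a_\alpha$, $g=g_\alpha$.

First, $S(g)\subset\{a\}$. Indeed, let $[c]\in S(g)$ with $c_j\ne0$ for some $j<n$. Put $w_i=1$ if $c_i\neq0$ and $w_i=2$ otherwise. As $g$ contains $x_j^p$, the polynomial $g^w$ is obtained from $g_p$ by setting $x_i=0$ whenever $c_i=0$. Replacing the zero entries of $c$ by $1$ gives a critical point of $g^w$ in $(\C^*)^n$, which is impossible.

Lemma \ref{lem:count}, applied to $f$ and to each $g_\alpha$, now gives
\[
\mu(f)-(p-1)^n=\sum_{\alpha=1}^k e_{a_\alpha}(f),\qquad
\mu(g_\alpha)-(p-1)^n=e_{a_\alpha}(g_\alpha).
\]
Since $g_\alpha$ is non-degenerate, Lemma \ref{lem:compare} gives $e_{a_\alpha}(g_\alpha)\le e_{a_\alpha}(f)$. If $f$ is non-degenerate in the direction $a_\alpha$, it gives the reverse inequality as well. Summing over $\alpha$ proves both assertions.
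\end{proof}

\begin{Remark}\label{rem:melle}
The formula from \cite{Melle00} used by Kerner was not needed above, but it follows from Lemma \ref{lem:count} by Teissier's polar curve argument \cite{Teissier73}. For $a\in S(f)$, the first $n-1$ generators in \eqref{eq:chart} define a complete intersection curve germ $C$, meeting $E$ only at $a$. On each branch of $C$ we have $\partial_{y_n}F=dF/dy_n$, and $F\not\equiv0$ because $e_a(f)$ is finite. So $F=by_n^\gamma+\cdots$ there, with $b\ne0$ and rational $\gamma>0$. Hence $pF+y_n\partial_{y_n}F$ and $y_n\partial_{y_n}F$ have the same order on each branch, and
\[
e_a(f)=(C\cdot\{y_n=0\})+(C\cdot\{\partial_{y_n}F=0\})=\mu(F|_{y_n=0})+\mu(F).
\]
The two summands are the Milnor numbers at $a$ of the projectivized tangent cone and of the strict transform.
\end{Remark}

\begin{thebibliography}{Kouchnirenko76}
\bibitem[A'Campo75]{ACampo75} N. A'Campo, \emph{La fonction z\^eta d'une monodromie.} Comment. Math. Helv. 50 (1975), 233--248.

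\bibitem[Bernstein75]{Bernstein75} D. N. Bernstein, \emph{The number of roots of a system of equations.} Funct. Anal. Appl. 9 (1975), 183--185.

\bibitem[Fulton-book]{Fulton} W. Fulton, \emph{Intersection theory.} Second edition, Springer, 1998.

\bibitem[GH-book]{GH} P. Griffiths, J. Harris, \emph{Principles of algebraic geometry.} Wiley, 1978.

\bibitem[GLM97]{GLM97} S. M. Gusein-Zade, I. Luengo, A. Melle-Hern\'andez, \emph{Partial resolutions and the zeta-function of a singularity.} Comment. Math. Helv. 72 (1997), 244--256.

\bibitem[GLP07]{GLP07} E. R. Garc\'{\i}a Barroso, A. Lenarcik, A. P{\l}oski, \emph{Characterization of non-degenerate plane curve singularities.} arXiv:0711.2833.

\bibitem[Kerner08]{Kerner08} D. Kerner, \emph{On some generalizations of Newton non-degeneracy for hypersurface singularities.} arXiv:0807.5135.

\bibitem[Kouchnirenko76]{Kouchnirenko76} A. G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor.} Invent. Math. 32 (1976), 1--31.

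\bibitem[Melle00]{Melle00} A. Melle-Hern\'andez, \emph{Milnor numbers for surface singularities.} Israel J. Math. 115 (2000), 29--50.

\bibitem[Mondal16]{Mondal16} P. Mondal, \emph{Intersection multiplicity, Milnor number and Bernstein's theorem.} arXiv:1607.04860.

\bibitem[Oka79]{Oka79} M. Oka, \emph{On the bifurcation of the multiplicity and topology of the Newton boundary.} J. Math. Soc. Japan 31 (1979), 435--450.

\bibitem[Oka21]{Oka21} M. Oka, \emph{Almost non-degenerate functions and a Zariski pair of links.} arXiv:2105.03549.

\bibitem[Teissier73]{Teissier73} B. Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney.} Ast\'erisque 7--8 (1973), 285--362.
\end{thebibliography}
\end{document}
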